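\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\VM}{\mathcal V}
\newcommand{\WM}{\mathcal W}
\newcommand{\DM}{\mathcal D_\Delta}
\newcommand{\bP}{\bm P}
\newcommand{\bS}{\bm S}
\newcommand{\bT}{\bm T}
\newcommand{\Ss}{\bm S^\star}
\newcommand{\Ps}{\bm P^\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\re}{\mathrm e}
\DeclareMathOperator{\sech}{sech}

\title{A Short Proof of the Saddle Point Trichotomy\\
for Gumbel-max Watermarks with Pseudorandom Collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A watermarked language model that returns to an earlier context reuses its
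pseudorandom numbers. For the Gumbel-max watermark, Cai, Li, Long, Su and Wen
found that the resulting minimax detection problem has three regimes: two with
explicit saddle points and, between them, one with no saddle point. Their proof
uses Schur-convexity and the convex hull of a high-dimensional feasible set, and
it determines the regimes numerically.

We give a short elementary proof with no numerical step. The worst-case analysis
comes down to maximizing a strictly convex function over a quadrilateral in the
plane, and the equality case gives both uniqueness and nonexistence. The first
threshold has a closed form, and the second is the unique root of a scalar
equation. The proof also corrects the original statement for units of size at
most two and for units at least as large as the vocabulary.
\end{abstract}

\section{Introduction}

As large language models write more of the text in circulation, it becomes
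important to be able to establish where a passage came from. Watermarking offers
a statistical way to do so. The provider ties the sampling of each token to
pseudorandom numbers computed from a secret key and the last few tokens, and
anyone holding the key can test for that dependence. In the Gumbel-max watermark
\cite{aaronson}, the test adds up scores of one pivotal statistic per token. When
these statistics are independent, the minimax score is known \cite{li}.

Independence fails when text repeats itself. Equal contexts give equal
pseudorandom numbers, and if the next tokens also coincide, so do the pivotal
statistics. Cai, Li, Long, Su and Wen \cite{cai} group such positions into a
\emph{minimal unit} and look for the best score to assign to the unit. Their main
theorem on this watermark \cite[Theorem~4.1]{cai} describes the answer in terms
of a regularity level $\Delta$. For small $\Delta$, a multiple of $\log y$ is the
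saddle point score. For large $\Delta$, the score of \cite{li} is. In between,
no saddle point exists.

The difficulty is that the law of the shared statistic depends non-convexly on
all the next-token distributions in the unit. The proof in \cite{cai} handles
this with five lemmas on majorization and on a polytope whose dimension is the
vocabulary size. It then solves two inequalities in $\Delta$ numerically. Yet
the answer involves only two least-favorable vectors, each with at most two
nonzero entries. Can the whole proof be carried out in two dimensions, and by
hand?

\subsection{Our Contributions}

We show that it can. The proof is self-contained and uses only Jensen's
inequality and calculus.

\begin{enumerate}
\item[] \textbf{A planar proof.}
We write the worst-case comparison as a statement about the sign of
$\sum_w G(S_w)$, where $G$ is a strictly convex function of one variable and
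$S_w$ is the probability that the whole unit emits token $w$. Keeping one token
and pooling the others places the problem in a quadrilateral, at whose vertices
the sign is known by hypothesis (Lemma~\ref{lem:two}). This one step replaces
Lemmas~7.3--7.6 of \cite{cai}: Schur-convexity, the reduction to a half-space,
the convex envelope, and the maximization over it. It also identifies all cases
of equality. Those lemmas do not, and the equality case is what rules out other
saddle points.

\item[] \textbf{Thresholds without numerics.}
We prove that each of the two optimality conditions holds on an interval of
$\Delta$ (Lemma~\ref{lem:thresholds}). The first condition reduces to a quadratic
inequality and the second to a monotonicity check.

\item[] \textbf{All unit sizes.}
For a unit $\VM$ and vocabulary $\WM$ with $3\le|\VM|<|\WM|$, we obtain the
theorem exactly as stated in \cite{cai}. For the other sizes that statement is
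false as printed, and the same proof gives the correct one
(Remark~\ref{rem:compare}).
\end{enumerate}

\subsection{Related Work}

The closest work is \cite{cai}, which contains the only earlier proof of the
trichotomy that we know. The model, the vector $(S_w)$, the two candidate
solutions and the final comparison of two reciprocal integrals all come from
there. So do Lemmas~\ref{lem:density} and~\ref{lem:saddle}, which we reprove.
Lemma~\ref{lem:domain} is a corrected form of \cite[Lemma~7.2]{cai} with a
shorter derivation. The convexity of $s\mapsto s\,y^{1/s}$ is central both there
and in the work of Li, Ruan, Wang, Long and Su \cite{li}, who solved the problem
without repetition. Discarding repeated statistics was recommended on empirical
grounds in \cite{fernandez}. More recent work on this watermark concerns other
detection statistics \cite{lattimore}, sequential tests \cite{su}, and uses of
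the least-favorable distribution of \cite{li} at the level of a corpus \cite{ye}.

Several of our steps are standard elsewhere. The probability that two
distributions produce the same token under shared Gumbel noise was computed by
Moulton and Jiang \cite{moulton}; see also \cite{daliri}. Our lower bound on
$S_j$ in Lemma~\ref{lem:domain} is a rescaled form of a bound of Anari, Gao and
Rubinstein \cite[Section~2.2]{anari}. The condition in Lemma~\ref{lem:saddle} is
the familiar optimality condition for a reverse information projection
\cite{grunwald,lardy}. Bounding a ratio through the sign of a difference is the
usual device of fractional programming \cite{dinkelbach}, and pooling tokens
uses the classical superadditivity of a convex function that vanishes at zero.

\section{Preliminaries}

\paragraph{Gumbel-max watermark.}
Let $\WM$ be a finite vocabulary with $|\WM|\ge2$, and let $(U_w)_{w\in\WM}$ be
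independent $\mathrm{Unif}(0,1)$ variables. Given a next-token prediction (NTP)
distribution $\bP=(P_w)_{w\in\WM}$, the decoder emits the token $w$ that
maximizes $(\log U_w)/P_w$ over the support of $\bP$. The pivotal statistic $Y$
is the value of $U_w$ at the emitted token. For text written independently of
the key, $Y$ is uniform on $(0,1)$.

\paragraph{Minimal units.}
A minimal unit $\VM$ is a finite nonempty set of positions that share the vector
$(U_w)$ and emit the same token, so that they have a single statistic $Y$. As in
\cite{cai}, their NTP distributions $\bP_\VM=(\bP_t)_{t\in\VM}$ are fixed but
unknown members of
\[
\mathcal P_\Delta=\bigl\{\bP:\ \max_w P_w\le1-\Delta\bigr\},
\qquad 0\le\Delta<\tfrac12 .
\]
The alternative law of $Y$ is its conditional law given that the positions in
$\VM$ agree. Only tuples $\bP_\VM$ for which agreement has positive probability
are considered.

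\paragraph{The minimax problem.}
A score is an integrable function $h:(0,1)\to\mathbb R$. The efficiency criterion
of \cite[Section~3.3]{cai} leads, for each unit, to
\begin{equation}\label{eq:minimax}
\min_h\ \max_{\bP_\VM\subseteq\mathcal P_\Delta} L(h,\bP_\VM),
\qquad
L(h,\bP_\VM)=\int_0^1h(y)\,\rd y+\log\mathbb E_{1,\bP_\VM}\bigl[\re^{-h(Y)}\bigr],
\end{equation}
where $L=+\infty$ is allowed. A \emph{saddle point} is a pair $(h,\bP_\VM)$ in
which $h$ minimizes $L(\cdot,\bP_\VM)$ and $\bP_\VM$ maximizes $L(h,\cdot)$.
Below, $\int$ without limits denotes the Lebesgue integral over $(0,1)$.

\section{The Trichotomy for the Gumbel-max Watermark}

The tuple $\bP_\VM$ enters \eqref{eq:minimax} only through the vector
$\bS=(S_w)_{w\in\WM}$ defined by
\begin{equation}\label{eq:S}
S_w=\Bigl(\sum_{j\in\WM}\max_{t\in\VM}\frac{P_{t,j}}{P_{t,w}}\Bigr)^{-1}
\quad\text{if }\min_{t\in\VM}P_{t,w}>0,
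\qquad S_w=0\quad\text{otherwise}.
\end{equation}

\begin{lem}[Alternative density]\label{lem:density}
All positions in $\VM$ emit $w$ with probability $S_w$, and $S_w\le P_{t,w}$ for
every $t\in\VM$. If $\bS\ne0$, the alternative density of $Y$ is
\[
f_{\bS}(y)=\frac{\sum_{w:S_w>0}y^{1/S_w-1}}{\sum_wS_w},\qquad 0<y<1 .
\]
\end{lem}

Let $\DM$ be the set of nonzero vectors $\bS$ that arise from tuples in
$\mathcal P_\Delta$. By the lemma, each of them satisfies $S_w\le1-\Delta$ and
$\sum_wS_w\le1$. From now on we write $L(h,\bS)=\int h+\log\int\re^{-h}f_{\bS}$.
This quantity does not change if we add a constant to $h$, alter $h$ on a null
set, or reorder $\bS$. Uniqueness is always understood up to these operations.

Put
\[
r=\min\{|\VM|,\,|\WM|-1\},\qquad
a=\frac{\Delta}{1-\Delta},\qquad
b=\frac{ra}{r-1}\quad(\text{when }r\ge2).
\]

\begin{thm}[Trichotomy]\label{thm:main}
Let $r\ge2$. There are thresholds $0\le\Delta_1^\star<\Delta_2^\star<\frac12$,
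depending only on $r$, with the following properties.
\begin{enumerate}[(i)]
\item \textbf{Low regularity.} For $\Delta\in[0,\Delta_1^\star]$, problem
\eqref{eq:minimax} has a unique saddle point. Its score is
\[
h(y)=\frac{r\Delta}{(r-1)(1-\Delta)}\,\log y .
\]
\item \textbf{Intermediate regularity.} For
$\Delta\in(\Delta_1^\star,\Delta_2^\star)$, there is no saddle point.
\item \textbf{High regularity.} For $\Delta\in[\Delta_2^\star,\frac12)$, there is
a unique saddle point. Its score is
\[
h(y)=\log\Bigl(y^{\frac{\Delta}{1-\Delta}}+y^{\frac{1-\Delta}{\Delta}}\Bigr).
\]
\end{enumerate}
The first threshold is $\Delta_1^\star=a_1/(1+a_1)$, where
\begin{equation}\label{eq:a1}
a_1=\frac{r-1}{2}\left(1-\sqrt{1-\frac{4(r-2)}{r(r-1)}}\right),
\end{equation}
so it is positive exactly when $r\ge3$. The second is the only
$\Delta\in(0,\frac12)$ at which
$\int_0^1(1+b)y^b/(y^a+y^{1/a})\,\rd y=1$.

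If $r=1$, the saddle point exists and is unique for every $\Delta\in[0,\frac12)$.
Its score is the one in \textnormal{(iii)} for $\Delta>0$, and $h=0$ for
$\Delta=0$.
\end{thm}

\begin{rem}[Comparison with the original statement]\label{rem:compare}
Theorem~4.1 of \cite{cai} has $\min\{|\VM|,|\WM|\}$ in place of $r$ and asserts
that $\Delta_1^\star>0$. When $3\le|\VM|<|\WM|$, all of its assertions are
contained in Theorem~\ref{thm:main}. In the remaining cases
Theorem~\ref{thm:main} shows that a change is necessary.

First, if $r=2$, there is no saddle point for small positive $\Delta$. If $r=1$,
both thresholds collapse to zero, as the discussion in \cite{cai} already notes
for $|\VM|=1$. Second, if $|\VM|\ge|\WM|$, the coefficient in (i) must be formed
from $|\WM|-1$ rather than $|\WM|$. The reason is that the least-favorable tuple
needs $r$ tokens in addition to the emitted one.
\end{rem}

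\section{Proof of the Main Result}

We state four lemmas and deduce Theorem~\ref{thm:main} from them. All lemmas are
proved in full in the Supplementary Material. The first one removes the score
from the problem.

\begin{lem}[Saddle point criterion]\label{lem:saddle}
A pair $(h,\bS)$ with $\bS\in\DM$ is a saddle point if and only if
$h-\log f_{\bS}$ is almost everywhere constant and
\begin{equation}\label{eq:criterion}
\int\frac{f_{\bT}}{f_{\bS}}\le1\qquad\text{for all }\bT\in\DM .
\end{equation}
\end{lem}

In the next three lemmas $0<\Delta<\frac12$, so that $0<a<1$. The two candidates
for $\bS$ are
\[
\Ps=(1-\Delta,\Delta,0,\dots,0),\qquad
\Ss=(s^\star,0,\dots,0),\qquad s^\star=\frac{r-1}{r-1+ra}.
\]
Their densities are $f_{\Ps}(y)=y^a+y^{1/a}$ and, for $r\ge2$,
$f_{\Ss}(y)=(1+b)y^b$. When $r=1$ we have $s^\star=0$, and only $\Ps$ is a
candidate. We need just one more constraint on $\DM$. It says that when one entry
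exceeds $s^\star$, the other entries cannot all be small.

\begin{lem}[Mass of the other tokens]\label{lem:domain}
The set $\DM$ contains $\Ps$, and it contains $\Ss$ if $r\ge2$. If $\bS\in\DM$,
$S_w>0$ and $R=\sum_{j\ne w}S_j$, then
\begin{equation}\label{eq:mass}
ra\,S_w\le R+(r-1)(1-S_w).
\end{equation}
\end{lem}

Inequality \eqref{eq:mass} involves only the pair $(S_w,R)$, and both candidates
meet it with equality. It supplies one side of the quadrilateral behind the main
step.

\begin{lem}[Two-point bound]\label{lem:two}
Let $\varphi:(0,1)\to(0,\infty)$ be continuous and strictly decreasing. Suppose
that $\int\varphi f_{\Ps}\le1$ and, if $r\ge2$, that $\int\varphi f_{\Ss}\le1$.
Then $\int\varphi f_{\bS}\le1$ for every $\bS\in\DM$. The inequality is strict
unless $\bS$ is a reordering of $\Ps$ or $\Ss$.
\end{lem}

It remains to test each candidate against the other. For $r\ge2$, define
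\[
A(a)=\int\frac{f_{\Ps}}{f_{\Ss}},\qquad B(a)=\int\frac{f_{\Ss}}{f_{\Ps}} .
\]

\begin{lem}[Thresholds]\label{lem:thresholds}
Let $r\ge2$ and $a\in(0,1)$.
\begin{enumerate}[(i)]
\item $A(a)\le1$ if and only if $a\le a_1$, where $a_1\in[0,1)$ is given by
\eqref{eq:a1}.
\item The equation $B(a)=1$ has a unique root $a_2\in(0,1)$, and $B(a)\le1$ if
and only if $a\ge a_2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:saddle}, we must find all $\bS\in\DM$ that satisfy
\eqref{eq:criterion}.

Let $\Delta=0$. The vector $(1,0,\dots,0)$ lies in $\DM$ and has density $1$, so
it satisfies \eqref{eq:criterion}. Conversely, \eqref{eq:criterion} gives
$\int1/f_{\bS}\le1$, hence $\int(f_{\bS}+1/f_{\bS})\le2$. This forces
$f_{\bS}=1$, so $\bS$ has a single nonzero entry, equal to $1$. The score is
$h=0$.

Let $\Delta>0$ and $\bS\in\DM$. All entries of $\bS$ are less than $1$, so
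$\varphi=1/f_{\bS}$ is continuous and strictly decreasing. By
Lemmas~\ref{lem:domain} and~\ref{lem:two}, condition \eqref{eq:criterion} holds
if and only if it holds when $\bT$ is a candidate. Moreover
$\int\varphi f_{\bS}=1$, so in that case the strict part of Lemma~\ref{lem:two}
forces $\bS$ itself to be a candidate, up to order.

If $r=1$, this shows that $(\log f_{\Ps},\Ps)$ is the unique saddle point. If
$r\ge2$, it shows that the saddle points are exactly
\[
(\log f_{\Ss},\Ss)\ \text{ when }A(a)\le1,
\qquad
(\log f_{\Ps},\Ps)\ \text{ when }B(a)\le1 .
\]
Up to constants, these are the scores in (i) and (iii). The two densities differ
because $b>a$, so the inequality $x+1/x\ge2$ gives $A(a)+B(a)>2$. The two
conditions therefore never hold together, and Lemma~\ref{lem:thresholds} yields
$a_1<a_2$. Since $\Delta=a/(1+a)$ increases with $a$, the theorem follows with
$\Delta_i^\star=a_i/(1+a_i)$.
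\end{proof}

\section{Discussion}

The non-convex set $\DM$ never has to be described. The proof uses only that it
contains the two candidates, that its vectors have entries at most $1-\Delta$ and
sum at most $1$, and that they obey \eqref{eq:mass}. For another belief class,
the natural first step would be to find the analogue of \eqref{eq:mass}.

Lemma~\ref{lem:two} also recovers the minimax score in the intermediate regime,
obtained in \cite[Section~B.8]{cai}. Put
$f_\lambda=(1-\lambda)f_{\Ss}+\lambda f_{\Ps}$. By dominated convergence,
$\int(f_{\Ps}-f_{\Ss})/f_\lambda$ is continuous in $\lambda\in[0,1]$, and in this
regime it goes from $A-1>0$ to $1-B<0$. At a zero,
$\int f_{\Ps}/f_\lambda=\int f_{\Ss}/f_\lambda=1$, so the lemma gives
$\max_{\bS}L(\log f_\lambda,\bS)=\int\log f_\lambda$. By Jensen's inequality, no
score achieves a smaller value against both candidates. Thus $\log f_\lambda$ is
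minimax, although no single tuple is least favorable.

Our subject has been the trichotomy alone. The general efficiency bound of
\cite{cai} and its results on the inverse transform watermark are separate
statements, which we have neither used nor reproved.

\appendix
\bigskip
\begin{center}{\LARGE Supplementary Material}\end{center}

\section{Proofs of the Lemmas}

\subsection{Proof of Lemma~\ref{lem:density}}

\begin{proof}
If $P_{t,w}=0$ for some $t$, then position $t$ never emits $w$. Otherwise,
condition on $U_w=y$. Up to a null set, all positions emit $w$ exactly when
\[
U_j\le y^{\max_tP_{t,j}/P_{t,w}}\qquad\text{for every }j\ne w .
\]
This event has probability $y^{1/S_w-1}$, whose integral over $y$ is $S_w$.
Summing over $w$ and normalizing gives $f_{\bS}$. Replacing each maximum in
\eqref{eq:S} by its value at one fixed $t$ gives $1/S_w\ge1/P_{t,w}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:saddle}}

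\begin{proof}
The density $f_{\bS}$ is bounded above and is at least a power of $y$, so
$\log f_{\bS}$ is a score. Write $g=h-\log f_{\bS}$. By Jensen's inequality,
\[
L(h,\bS)-\int\log f_{\bS}=\int g+\log\int\re^{-g}\ge0,
\]
with equality if and only if $g$ is almost everywhere constant. This identifies
the minimizers of $L(\cdot,\bS)$. For any such minimizer,
$L(h,\bT)-L(h,\bS)=\log\int f_{\bT}/f_{\bS}$. Hence $\bS$ maximizes $L(h,\cdot)$
exactly when \eqref{eq:criterion} holds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:domain}}

\begin{proof}
Taking every $\bP_t$ equal to $\Ps$ gives $\bS=\Ps$. For $r\ge2$, choose tokens
$w_0,\dots,w_r$. For $1\le i\le r$, let the $i$th distribution put mass
$1-\Delta$ on $w_0$ and mass $\Delta/(r-1)$ on each $w_j$ with $j\notin\{0,i\}$.
Repeat one of these distributions at any remaining positions. Only $w_0$ lies in
every support, and $1/S_{w_0}=1+ra/(r-1)=1/s^\star$. Thus $\Ss\in\DM$.

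To prove \eqref{eq:mass}, consider the matrix $x_{t,j}=P_{t,j}/P_{t,w}$. Let
$m_j$ and $M_j$ be the smallest and largest entries of column $j$, so that
$M_w=1$ and $\sum_jM_j=1/S_w$. If $m_j>0$, then
\[
\frac1{S_j}=\sum_{i\in\WM}\max_t\frac{x_{t,i}}{x_{t,j}}
\le\frac{\sum_iM_i}{m_j}=\frac1{m_jS_w}.
\]
Hence $m_j\le S_j/S_w$, which is also true when $m_j=0$.

Now delete column $w$. Each row then sums to $(1-P_{t,w})/P_{t,w}\ge a$. There
are $|\VM|$ rows and $|\WM|-1$ columns, so we can choose exactly $r$ rows that
contain a smallest entry of every column. Adding up these rows gives
\[
ra\le\sum_{j\ne w}\bigl(m_j+(r-1)M_j\bigr)
\le\frac{R}{S_w}+(r-1)\Bigl(\frac1{S_w}-1\Bigr).
\]
Multiply by $S_w$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:two}}

\begin{proof}
Set $G(0)=0$ and
\[
G(s)=\int_0^1\bigl(\varphi(y)-1\bigr)\,y^{1/s-1}\,\rd y,
\qquad 0<s\le1-\Delta .
\]
This is finite because $y^{1/s-1}\le y^a\le f_{\Ps}(y)$. For $\bS\in\DM$,
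\[
\int\varphi f_{\bS}-1=\frac{\sum_wG(S_w)}{\sum_wS_w}.
\]
So we are given $G(s^\star)\le0$ and $G(1-\Delta)+G(\Delta)\le0$, and we must
determine the sign of $\sum_wG(S_w)$.

The function $G$ is strictly convex. Indeed, write $\{\varphi>z\}=(0,y_z)$.
Tonelli's theorem gives
\[
G(s)=\int_0^\infty s\,y_z^{1/s}\,\rd z-s .
\]
For $0<y<1$, the function $s\,y^{1/s}$ tends to $0$ as $s\downarrow0$ and has
second derivative $y^{1/s}(\log y)^2/s^3>0$. For $y\in\{0,1\}$ it is linear.
Finally, $0<y_z<1$ for all $z$ in the range of $\varphi$, which is an open
interval. Strict convexity and $G(0)=0$ imply
\begin{equation}\label{eq:chord}
G(s)<\frac{s}{s'}\,G(s')\qquad\text{for }0<s<s'\le1-\Delta .
\end{equation}

\emph{Case 1: every entry of $\bS$ is less than $\Delta$.}
By \eqref{eq:chord} and the hypothesis,
$G(\Delta)<aG(1-\Delta)\le-aG(\Delta)$, so $G(\Delta)<0$. By \eqref{eq:chord}
again, $G<0$ on $(0,\Delta)$. Hence $\sum_wG(S_w)<0$.

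\emph{Case 2: $S_w\ge\Delta$ for some $w$.}
Put $u=S_w$ and $v=\sum_{j\ne w}S_j\le1-\Delta$. Summing \eqref{eq:chord} with
$s'=v$ gives
\begin{equation}\label{eq:pool}
\sum_{j\in\WM}G(S_j)\le G(u)+G(v),
\end{equation}
with strict inequality if $\bS$ has three or more nonzero entries. The point
$(u,v)$ satisfies
\[
v\ge0,\qquad ra\,u\le v+(r-1)(1-u),\qquad u+v\le1,\qquad av\le u .
\]
The second inequality is \eqref{eq:mass}, and the last holds because
$av\le\Delta\le u$. In the order listed, these four inequalities give the sides
of the convex quadrilateral with consecutive vertices
\[
(0,0),\qquad(s^\star,0),\qquad(1-\Delta,\Delta),\qquad(\Delta,1-\Delta).
\]
(For $r=1$ the first two vertices coincide, and the region is a triangle.) The
function $G(u)+G(v)$ is strictly convex, and by hypothesis it is at most $0$ at
each vertex. It is therefore negative at every other point of the region.

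By \eqref{eq:pool}, $\sum_jG(S_j)\le0$. Equality requires that $(u,v)$ be a
vertex and that $\bS$ have at most two nonzero entries. Then $\bS$ is a
reordering of $\Ss$ or $\Ps$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:thresholds}}

\begin{proof}
Write $\eps=1/(r-1)\in(0,1]$, so that $b=(1+\eps)a$ and
$(1-\eps)/(1+\eps)=(r-2)/r$.

(i) Integrating powers of $y$ gives
\[
(1+b)A=\frac1{1-\eps a}+\frac{a}{1+a-ab}.
\]
Both denominators are positive, since $a<1$ and $b<2$. Subtracting this from
$1+b=(1+\eps a)+a$, term by term, we get
\[
(1+b)(1-A)
=\frac{a^2(1-b)}{1+a-ab}-\frac{\eps^2a^2}{1-\eps a}
=\frac{b^2}{(1-\eps a)(1+a-ab)}\Bigl(\frac{r-2}{r}-a(1-\eps a)\Bigr).
\]
Thus $A\le1$ if and only if $a(1-\eps a)\le(r-2)/r$. For $r=2$ this fails
throughout $(0,1)$, and $a_1=0$. For $r\ge3$ the left side increases on $[0,1]$
from $0$ to $(r-2)/(r-1)$. It crosses the level $(r-2)/r$ once, at the root
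\eqref{eq:a1}.

(ii) Put $c=1/a-a$ and $\nu=2+2\eps a+c$. We use the identity
\[
\frac1{1+y^c}=1-\frac12\,y^{c/2}\sech\Bigl(\frac c2\log y\Bigr)
\]
and substitute $x=y^{\nu/2}$ in its second term. This gives
\[
\frac{B}{1+b}=\int_0^1\frac{y^{\eps a}}{1+y^c}\,\rd y
=\frac1{1+\eps a}-\frac1\nu\int_0^1\sech\Bigl(\frac c\nu\log x\Bigr)\rd x .
\]
Since $a\nu=1+2a+(2\eps-1)a^2$, this rearranges to
$B-1=\frac{1+b}{\nu}\bigl(D(a)-E(a)\bigr)$, where
\begin{align*}
D(a)&=1-\int_0^1\sech\Bigl(\frac c\nu\log x\Bigr)\rd x,\\
E(a)&=1-\frac{a\nu}{(1+b)(1+\eps a)}
=\frac{a}{1+(1+\eps)a}\cdot\frac{2\eps-1+(1-\eps+\eps^2)a}{1+\eps a}.
\end{align*}

As $a$ goes from $0$ to $1$, the ratio $c/\nu$ decreases strictly from $1$ to
$0$, because $c$ decreases from $\infty$ to $0$ while $2+2\eps a$ increases.
Hence $D$ is continuous, positive and strictly decreasing, with $D(0+)>0$ and
$D(1-)=0$. Also $E(0)=0$ and $E(1)=\eps/(2+\eps)>0$. So $D=E$ somewhere in
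$(0,1)$.

The first factor of $E$ is positive and increasing. The second is nondecreasing,
since its derivative is $(1-\eps^2)/(1+\eps a)^2$. If $E(a)\ge D(a)$, then
$E(a)>0$, so $E$ increases on $[a,1)$, and therefore $E>D$ on $(a,1)$. It follows
that the root $a_2$ is unique, that $B>1$ on $(0,a_2)$, and that $B<1$ on
$(a_2,1)$.
\end{proof}

\end{document}
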